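\documentclass[10pt,twoside]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\title{Complex Envelopes and Their Long Distance Limits for a Continuum of Coupled Optical Modes with Quadratic or Cubic Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Exact complex envelopes are obtained for any number of mode pairs, including a continuum, coupled either to a common pump by a quadratic nonlinearity or to one another by a cubic pair exchange nonlinearity. For every launch state of finite power, each envelope is a ratio of two entire Fredholm determinants whose kernel is written down from the launch fields. With three modes the denominator is the Weierstrass sigma function up to a Gaussian factor. For broadband launch states it is proved that the pump approaches the pump of a system with finitely many modes, and a necessary and sufficient condition for its complete and permanent depletion is found. In the depleting regime the output amplitude and phase of every mode are given in closed form.
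\end{abstract}

\section{Introduction}\label{intro}

Parametric amplification, frequency conversion and nonlinear polarization rotation are governed in the continuous wave regime by ordinary differential equations for complex field envelopes. For the smallest such systems the powers are elliptic functions \cite{Armstrong}. Hesketh \cite{H15} showed that the envelopes themselves, for three modes with a quadratic nonlinearity or two modes with a cubic one, are ratios of Weierstrass sigma functions:
\begin{equation}\label{sig}
A_j(z)=c_j\,\frac{\sigma(z-z_0+\xi_j)}{\sigma(z-z_0)}\,e^{\rho_j z}.
\end{equation}
An amplifier is often seeded over a whole band, however. Each frequency then has its own idler and its own phase mismatch, and all of them draw on one pump. We ask what replaces \eqref{sig} in this situation and what eventually becomes of the pump.

With a quadratic nonlinearity, finitely many equally coupled triads sharing one wave form an integrable system \cite{Menyuk,WJB}, which Kostov and Tsiganov solved in theta functions \cite{KT}. The most complete result known to us is \cite{H26d}. There every complex mode of a matrix version is reconstructed from Baker--Akhiezer functions, for finitely many modes and generic launch states (see also \cite{AHH}). Singular spectral curves call for separate constructions, such as those of \cite{BD} for the analogous spin model. A continuum of pairs was treated in \cite{Yanagimoto} at the level of individual pump photons.

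With a cubic nonlinearity, \eqref{sig} has been extended to four-wave mixing \cite{H26a} and coherent couplers \cite{H26b}, and it has a hyperelliptic analogue for a single mixing process of higher order \cite{H26c}. The many mode form of the polarization equations is a Gaudin model \cite{Gaudin}. Its spin counterpart, the mean field BCS model, was solved for finitely many spins in \cite{YAKE}. For a continuum of spins it was proposed in \cite{YTA} that the late dynamics is that of a few effective spins, counted by the isolated roots of a conserved function (see also \cite{BL,YDGF}). This rule is widely used, but we know of no general proof of the convergence that it asserts.

The present paper goes beyond these works in three respects. First, we replace \eqref{sig} by one formula that holds for finitely many, countably many or a continuum of modes and for every launch state. It requires no periods, no inversion of an elliptic or Abelian function and no genericity. It covers the quadratic and cubic systems of \cite{H15} and the full matrix system of \cite{H26d}. Second, for broadband launch states we prove an optical counterpart of the rule of \cite{YTA}, in which real intervals take the place of complex roots. For a single band the pump tends to zero, to a plane wave, or to a sigma ratio \eqref{sig}, and the launch state decides which by an explicit test. Third, when the pump tends to zero we find the complex output of every mode.

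The tools come from the spectral theory of Dirac operators and are not new in themselves. Our linear integral equation is of Krein type, in essentially the form used in \cite{FKRS}, and the identity for its determinant is of the kind found in \cite{Dyson}. The principle that limits at infinity are reflectionless is due to Breimesser and Pearson \cite{BP} and Remling \cite{Remling}; reflectionless Dirac operators are studied in \cite{RZ}. The sum rule is the nonlinear Plancherel identity \cite{SW,Denisov}, proved here by the semicontinuity method of \cite{KS}. These tools apply because, even for a continuum, the launch state supplies in closed form the Weyl functions of the still unknown pump. We prove the versions that we need, assuming only classical Fredholm theory \cite{WW} and standard facts about analytic functions in a half plane \cite{Garnett}.

Section \ref{quad} derives the three results in the quadratic case and section \ref{cube} carries them over to the cubic case. Section \ref{wide} treats matrix pumps. Rescalings and three supporting arguments are placed in the appendices.

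\section{Quadratic Case}\label{quad}

Label the signal and idler pairs by the points $x$ of a measure space $(X,\nu)$, so that a counting measure gives discrete modes. Let $s(x,z)$, $r(x,z)$ and $q(z)$ be the signal, idler and pump envelopes, and consider (see appendix \ref{AppT}):
\begin{equation}\label{model}
\begin{aligned}
s'&=i\delta s+iq\tilde r, & r'&=i\delta r+iq\tilde s, & -iaq'+bq&=\int sr\,d\nu,\\
\tilde s'&=-i\delta\tilde s-i\tilde q r, & \tilde r'&=-i\delta\tilde r-i\tilde q s, & ia\tilde q'+b\tilde q&=\int\tilde s\tilde r\,d\nu.
\end{aligned}
\end{equation}
The prime is $d/dz$, the mismatch $\delta(x)$ is any bounded real measurable function, $a>0$ and $b$ is real. The fields with a tilde are independent unknowns. In the physical, or Hermitian, case they are the complex conjugates $s^*,r^*,q^*$. One Hermitian pair with $\delta=1$, $a=1/2$, $b=-1/2$ is the quadratic system of \cite{H15}.

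A subscript $0$ marks values at $z=0$. A launch state consists of any $s_0,r_0,\tilde s_0,\tilde r_0\in L^2(\nu)$ and $q_0,\tilde q_0\in\mathbb C$. The vector field is polynomial on this Banach space, so there is a unique local solution. The products $m=sr$, $\tilde m=\tilde s\tilde r$ and $n=(s\tilde s+r\tilde r)/2$ obey:
\begin{equation}\label{bil}
m'=2i\delta m+2iqn,\qquad \tilde m'=-2i\delta\tilde m-2i\tilde qn,\qquad n'=i(q\tilde m-\tilde qm),
\end{equation}
and consequently $P=aq\tilde q+\int n\,d\nu$ is conserved. Hermitian solutions therefore exist for all real $z$, with $q$ and $q'$ bounded.

To find the other conserved quantities, introduce a complex parameter $\lambda$ and the Gaudin type sums:
\begin{equation}\label{AB}
A=2a\lambda+b+\int\frac{n\,d\nu}{\delta-\lambda},\qquad
B=-2aq+\int\frac{m\,d\nu}{\delta-\lambda},\qquad
\tilde B=-2a\tilde q+\int\frac{\tilde m\,d\nu}{\delta-\lambda}.
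\end{equation}
Writing $\delta=\lambda+(\delta-\lambda)$ in \eqref{bil} and using the pump equations gives:
\begin{equation}\label{lax}
B'=2i\lambda B+2iqA,\qquad \tilde B'=-2i\lambda\tilde B-2i\tilde qA,\qquad A'=i(q\tilde B-\tilde qB).
\end{equation}
This is the Lax equation $L'=[U,L]$ for
\begin{equation}\label{LU}
L=\begin{pmatrix}A&-B\\ \tilde B&-A\end{pmatrix},\qquad
U=\begin{pmatrix}i\lambda&iq\\-i\tilde q&-i\lambda\end{pmatrix}.
\end{equation}
Let $T(z,\lambda)$ solve $T'=UT$ with $T(0,\lambda)=1$. Then $L=TL_0T^{-1}$, and so
\begin{equation}\label{R}
R(\lambda)=A^2-B\tilde B
\end{equation}
is independent of $z$. By \eqref{model}, $T(z,\delta(x))$ also propagates the columns $(s,\tilde r)$ and $(r,\tilde s)$. The problem is thus to find $T$ without knowing $q$.

On any compact interval of existence, $B/A$ and $\tilde B/A$ are uniformly $O(1/\lambda)$. Hence, outside a sufficiently large circle $|\lambda|=\Lambda$, the principal square root defines:
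\begin{equation}\label{fg}
Y=A\sqrt{1-B\tilde B/A^2},\qquad f=\frac{B}{A+Y},\qquad g=\frac{\tilde B}{A+Y}.
\end{equation}
Since $Y^2=R$, the function $Y$ is independent of $z$. The functions $f$ and $g$ are analytic at infinity, with leading terms $-q/2\lambda$ and $-\tilde q/2\lambda$. The columns $(1,g)$ and $(f,1)$ are eigenvectors of $L$ with eigenvalues $Y$ and $-Y$. As $T$ carries eigenvectors to eigenvectors, it follows that:
\begin{equation}\label{ric}
f'=2i\lambda f+iq+if\tilde qf,\qquad g'=-2i\lambda g-i\tilde q-igqg,
\end{equation}
\begin{equation}\label{evec}
T\begin{pmatrix}1\\g_0\end{pmatrix}=e^{i\lambda z}\begin{pmatrix}1\\g\end{pmatrix}\chi,\qquad
T\begin{pmatrix}f_0\\1\end{pmatrix}=e^{-i\lambda z}\begin{pmatrix}f\\1\end{pmatrix}\tilde\chi.
\end{equation}
Here $\chi'=iqg\chi$, $\tilde\chi'=-i\tilde qf\tilde\chi$ and $\chi_0=\tilde\chi_0=1$, so $\chi$ and $\tilde\chi$ are analytic and equal to $1$ at $\lambda=\infty$. The order of factors is kept for use in section \ref{wide}.

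From the launch state alone we now form two entire functions and a kernel:
\begin{equation}\label{FGK}
\begin{gathered}
F(t)=\frac{i}{\pi}\oint f_0(\lambda)e^{2i\lambda t}d\lambda,\qquad
G(t)=\frac{i}{\pi}\oint g_0(\lambda)e^{-2i\lambda t}d\lambda,\\
K(u,t)=\int_0^{\min(u,t)}G(u-v)F(t-v)\,dv,
\end{gathered}
\end{equation}
where the contour is any sufficiently large anticlockwise circle. By Cauchy's formula, $f_0=-i\int_0^\infty Fe^{-2i\lambda t}dt$ for $\im\lambda<-\Lambda$ and $g_0=i\int_0^\infty Ge^{2i\lambda t}dt$ for $\im\lambda>\Lambda$.

Fix $z>0$ and write $\hat\phi=\int\phi(t)e^{-2i\lambda t}dt$. The Picard series for $T$ shows (see appendix \ref{AppF}) that:
\begin{equation}\label{PW}
T_{11}=e^{i\lambda z}(1+\hat\phi),\qquad T_{12}=ie^{i\lambda z}\hat\eta,\qquad \eta(z)=q(z),
\end{equation}
where $\phi$ and $\eta$ depend on $z$, are continuous on $[0,z]$ and vanish elsewhere. The first rows of \eqref{evec} become:
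\begin{equation}
\hat\phi+i\hat\eta g_0=\chi-1,\qquad (1+\hat\phi)f_0+i\hat\eta=e^{-2i\lambda z}f\tilde\chi.
\end{equation}
Both $\chi-1$ and $f\tilde\chi$ are analytic and zero at infinity, so Cauchy's formula applies to them too. For $\im\lambda>\Lambda$ the first right hand side is therefore the transform of a function supported in $t\le0$. For $\im\lambda<-\Lambda$ the second is the transform of a function supported in $t\ge z$. Neither contributes on $0<t<z$, and uniqueness of the transform leaves:
\begin{equation}\label{phieta}
\phi(t)=\int_t^z\eta(u)G(u-t)\,du,\qquad \eta(t)=F(t)+\int_0^t\phi(v)F(t-v)\,dv.
\end{equation}
Eliminating $\phi$ gives a linear equation from which the unknown pump has disappeared:
\begin{equation}\label{fred}
\eta(t)=F(t)+\int_0^z\eta(u)K(u,t)\,du.
\end{equation}
Its Fredholm determinant, and the same determinant bordered by a number $c$ and a function $H$, are:
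\begin{equation}\label{tau}
\begin{aligned}
\tau&=\sum_{k=0}^\infty\frac{(-1)^k}{k!}\int_{[0,z]^k}\det\big[K(t_j,t_l)\big]_{j,l=1}^k\,d^kt,\\
\tau[c,H]&=\sum_{k=0}^\infty\frac{(-1)^k}{k!}\int_{[0,z]^k}\det\begin{bmatrix}c&F(t_l)\\H(t_j)&K(t_j,t_l)\end{bmatrix}_{j,l=1}^k d^kt.
\end{aligned}
\end{equation}
Appendix \ref{AppF} shows that, throughout the interval of existence,
\begin{equation}\label{logtau}
\tau(z)=\exp\left[-\int_0^z(z-t)\,q(t)\tilde q(t)\,dt\right].
\end{equation}
In particular $\tau\neq0$ there, so \eqref{fred} has a unique solution and Fredholm's formula gives $c+\int_0^z\eta H\,du=\tau[c,H]/\tau$. Substituting \eqref{PW} and \eqref{phieta} into $s=T_{11}s_0+T_{12}\tilde r_0$ gives $s=e^{i\delta z}(s_0+\int_0^z\eta H_s\,du)$, where
\begin{equation}\label{H}
H_s(u)=\left(\int_0^uG(u-v)e^{-2i\delta v}dv\right)s_0+ie^{-2i\delta u}\tilde r_0.
\end{equation}
Define $H_r$ in the same way with $r_0,\tilde s_0$ in place of $s_0,\tilde r_0$. Together with the convergence and continuation arguments of appendix \ref{AppF}, this proves the following.

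\medskip\noindent\textbf{First main result.} \emph{For every launch state the solution of \eqref{model} is}
\begin{equation}\label{main1}
s=\frac{\tau[s_0,H_s]}{\tau}\,e^{i\delta z},\qquad
r=\frac{\tau[r_0,H_r]}{\tau}\,e^{i\delta z},\qquad
q=\frac{\tau[F(z),K(\cdot,z)]}{\tau}.
\end{equation}
\emph{The numerators and the denominator are entire functions of $z$. The solution exists up to the first positive zero of $\tau$ and blows up there. In the Hermitian case there is no such zero.}
\medskip

The remaining fields follow from a symmetry. The substitution
\begin{equation}\label{sym}
\big(q,\tilde q,f(\lambda),g(\lambda)\big)\to\big(\tilde q,q,-g(-\lambda),-f(-\lambda)\big)
\end{equation}
preserves \eqref{ric} and exchanges $F$ with $G$. The columns $(\tilde r,-s)$ and $(\tilde s,-r)$ solve the new linear system at $\lambda=-\delta$. Hence $\tilde s,\tilde r,\tilde q$ are given by \eqref{H} and \eqref{main1} after exchanging $F$ with $G$, $i$ with $-i$, and fields with and without a tilde.

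For the three mode system of \cite{H15} one has $|q|^2=\wp(z-z_0)-\wp(\xi_3)$. By \eqref{logtau}, $\tau$ is then $\sigma(z-z_0)$ times the exponential of a quadratic polynomial, and \eqref{main1} reduces to \eqref{sig}.

A degenerate launch state provides a check by hand. Take one Hermitian pair with $a=1$, $b=\delta=q_0=0$ and $s_0=r_0=1$, which is phase matched second harmonic generation. Then $f_0=g_0=-(\lambda-\sqrt{\lambda^2-1})^2$ and $F=-G=i(t-t^3/3+t^5/24-\dots)$. The first iteration of \eqref{fred} adds $11iz^5/120$ to $F(z)$. Thus $q=i(z-z^3/3+2z^5/15-\dots)$, in agreement with the classical solution $i\tanh z$.

\medskip
We turn to long distances. With finitely many Hermitian pairs almost every launch state recurs, by Poincar\'e's theorem. A continuum behaves differently. Call a launch state \emph{broadband} if it is Hermitian, $X=I$ is a union of $J$ disjoint compact intervals of positive length, $d\nu=dx$, $\delta(x)=x$, and
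\begin{equation}\label{bb}
|s_0(x)|\neq|r_0(x)|\quad\text{for almost every }x\in I.
\end{equation}
A signal that fills $I$ and is launched without an idler is an example. No smoothness or smallness is assumed.

For real $\theta$ put $A_\theta=A+(e^{i\theta}B+e^{-i\theta}\tilde B)/2$. Because $n-|m|=(|s|-|r|)^2/2>0$ at launch, \eqref{AB} shows that $A_\theta$ is real and strictly increasing on each of the $J+1$ components of $\mathbb R\setminus I$. So are its maximum and minimum over $\theta$, which are $A\pm|B|$, and their product is $R$. Each component therefore contains at most two zeros of $R$ and at most one interval on which $R<0$. We call these intervals the \emph{gaps}, and list them from left to right:
\begin{equation}\label{gaps}
\{\lambda\in\mathbb R\setminus I:R(\lambda)<0\}=\bigcup_{j=1}^N(c_j-w_j,\,c_j+w_j),\qquad N\le J+1.
\end{equation}
They are bounded, have disjoint closures and are known from the launch state. Define
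\begin{equation}
y^2=\prod_{j=1}^N\left[(\lambda-c_j)^2-w_j^2\right],\qquad y\sim\lambda^N\ \text{ as }\lambda\to\infty.
\end{equation}

Let $z_k\to\infty$. The functions $q,A,B,\tilde B$ and their $z$ derivatives are bounded uniformly in $z$, locally uniformly for $\lambda\notin I$. Along a subsequence their translates by $z_k$ therefore converge locally uniformly. The limits satisfy \eqref{lax}, \eqref{R} and \eqref{fg} with the same $R$ and $Y$. Until the next result is stated, $q,A,B,\tilde B,f,g$ denote such a limit. Appendix \ref{AppS} proves that $f,g,Y$ continue analytically to the upper half plane, that $|f|,|g|<1$ there, and that the boundary values of the limit satisfy:
\begin{equation}\label{refl}
f=g^*\quad\text{almost everywhere on }I.
\end{equation}
From \eqref{fg} we have $(A,B,\tilde B)=Y(1+fg,\,2f,\,2g)/(1-fg)$, and so:
\begin{equation}\label{W}
W_\theta:=\frac{A_\theta}{Y}=\frac{(1+e^{i\theta}f)(1+e^{-i\theta}g)}{1-fg},\qquad
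\frac{2}{W_\theta}=\frac{1-e^{i\theta}f}{1+e^{i\theta}f}+\frac{1-e^{-i\theta}g}{1+e^{-i\theta}g}.
\end{equation}
The second form shows that $\re W_\theta>0$ in the upper half plane. Thus $W_\theta$ has finite nonzero boundary values almost everywhere, and we can read off their argument.

On $I$ the argument is zero, by \eqref{refl}. Outside $I$ and the gaps it is also zero, because $A_\theta$ and $Y$ are real. In the $j$th gap $Y$ is imaginary, so $iW_\theta$ is real and analytic there, and it increases because it maps the upper half plane into itself. The argument of $W_\theta$ is therefore $\pi/2$ to the left and $-\pi/2$ to the right of some point $\mu_j\in[c_j-w_j,c_j+w_j]$. Since $\log W_\theta$ has bounded imaginary part and vanishes at infinity,
\begin{equation}\label{prod}
W_\theta=\exp\left[\frac1\pi\int_{\mathbb R}\frac{\arg W_\theta(x)}{x-\lambda}\,dx\right]=\frac1y\prod_{j=1}^N(\lambda-\mu_j).
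\end{equation}
This holds for every $\theta$, so $(\alpha,\beta,\tilde\beta)=(y/Y)(A,B,\tilde B)$ are polynomials in $\lambda$. They solve \eqref{lax}, $\alpha$ is real and monic of degree $N$, the coefficients of $\tilde\beta$ are the conjugates of those of $\beta$, and
\begin{equation}\label{poly}
\beta=-q\lambda^{N-1}+O(\lambda^{N-2}),\qquad \alpha^2-\beta\tilde\beta=y^2.
\end{equation}

If $N=0$ this forces $q\equiv0$. Conversely, if $q\equiv0$ then $\beta'=2i\lambda\beta$, so the polynomial $\beta$ vanishes and $y^2=\alpha^2$. As $y^2$ has simple zeros, $N=0$. If $N=1$ then $\alpha=\lambda-c_1$ and $|q|=w_1$, and \eqref{lax} gives $q'=2ic_1q$.

If $N\ge2$, choose a point $\delta_j$ strictly between each two consecutive closed gaps, and let $\Delta=\prod_{j=1}^{N-1}(\lambda-\delta_j)$. Partial fractions give:
\begin{equation}
\frac{2\alpha}{\Delta}=2\lambda+b_*+\sum_{j=1}^{N-1}\frac{n_j}{\delta_j-\lambda},\qquad
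\frac{2\beta}{\Delta}=-2q+\sum_{j=1}^{N-1}\frac{m_j}{\delta_j-\lambda},
\end{equation}
where $b_*$ is constant by \eqref{poly}. The $\mu_j$ and $\delta_j$ interlace, so $n_j+\re(e^{i\theta}m_j)>0$ for all $\theta$, that is, $n_j>|m_j|$. At $z=0$ we may therefore write $m_j=s_jr_j$ and $n_j=(|s_j|^2+|r_j|^2)/2$. The residues of \eqref{lax} are \eqref{bil}, so these relations persist when $s_j,r_j$ evolve by \eqref{model}. The polynomial part of \eqref{lax} is $-iq'+b_*q=\sum m_j$. Hence $q$ is the pump of a system with $N-1$ pairs.

For $N=2$ we can be more explicit. Shift $\lambda$ so that $c_2=-c_1=d$, which only multiplies $q$ by a linear phase. Then \eqref{lax} and \eqref{poly} give $\alpha=\lambda^2+\alpha_2$, $\beta=-q\lambda+iq'/2$, $q''=4\alpha_2q$ and, with $p=|q|^2$,
\begin{equation}
\begin{gathered}
2\alpha_2=p-2d^2-w_1^2-w_2^2,\qquad \im(q^*q')=2d(w_2^2-w_1^2),\\
|q'|^2=4\alpha_2^2-4(d^2-w_1^2)(d^2-w_2^2).
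\end{gathered}
\end{equation}
Inserting these in $(p')^2=4p|q'|^2-4[\im(q^*q')]^2$ and $p''=2|q'|^2+8\alpha_2p$ yields:
\begin{equation}\label{cubic}
(p')^2=V(p)=4\left[p-(w_1-w_2)^2\right]\left[p-(w_1+w_2)^2\right]\left[p-(c_2-c_1)^2\right],\qquad p''=\frac12\frac{dV}{dp}.
\end{equation}
The three roots are distinct and $p$ is bounded, so $p$ oscillates periodically between the two smaller ones. Returning to the original pump, we have proved the following.

\medskip\noindent\textbf{Second main result.} \emph{Let a broadband launch state have the $N$ gaps \eqref{gaps}. Every sequence $z_k\to\infty$ has a subsequence along which $q(z_k+z)$ converges locally uniformly to a function $q_\infty(z)$, and:}
\begin{enumerate}
\item \emph{$q(z)\to0$ if and only if $N=0$, that is, if and only if $R\ge0$ on $\mathbb R\setminus I$.}
\item \emph{If $N=1$, then $q_\infty=w_1e^{2ic_1z}$ up to a constant phase, and $|q(z)|\to w_1$.}
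\item \emph{If $N\ge2$, then $q_\infty$ is the pump of a Hermitian quadratic system \eqref{model} with $N-1$ pairs.}
\item \emph{If $N=2$, then $q_\infty$ is consequently a sigma ratio \eqref{sig}. Its power obeys \eqref{cubic}, and $\liminf|q(z)|=|w_1-w_2|$, $\limsup|q(z)|=w_1+w_2$.}
\end{enumerate}

When $N=0$ the individual envelopes can be followed to infinity. For real $\lambda=x$, the first relation in \eqref{evec} and its conjugate supply the two solutions $e^{ixz}\chi(1,g)$ and $e^{-ixz}\chi^*(g^*,1)$ of the linear system. Expanding $(s,r^*)$ in them gives:
\begin{equation}\label{exact}
s=\frac{e^{ixz}\chi\,(s_0-g_0^*r_0^*)+e^{-ixz}\chi^*g^*\,(r_0^*-g_0s_0)}{1-|g_0|^2},
\end{equation}
and likewise with $s$ and $r$ exchanged. Here and below, values on the real axis are limits from above. Appendix \ref{AppR} shows that $g\to0$, finds the limit of $\chi$ and checks that no power is lost in the limit. The outcome is as follows.

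\medskip\noindent\textbf{Third main result.} \emph{Let a broadband launch state have no gaps, let $s_0,r_0$ be bounded, and let $\log\big||s_0|-|r_0|\big|$ be integrable on $I$. Then, in $L^2(I)$ as $z\to\infty$,}
\begin{equation}\label{main3}
\begin{gathered}
e^{-ixz}s\to\frac{s_0-g_0^*r_0^*}{\sqrt{1-|g_0|^2}}\,e^{i\Phi},\qquad
e^{-ixz}r\to\frac{r_0-g_0^*s_0^*}{\sqrt{1-|g_0|^2}}\,e^{i\Phi},\\
\Phi(x)=\frac{1}{2\pi}\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{\log(1-|g_0(\lambda)|^2)}{x-\lambda}\,d\lambda.
\end{gathered}
\end{equation}
\emph{The spectrum $n$ tends to $\im Y/\pi$ in $L^1(I)$, and}
\begin{equation}\label{sumrule}
\int_0^\infty|q|^2dz=-\frac1\pi\int_{\mathbb R}\log(1-|g_0|^2)\,d\lambda<\infty.
\end{equation}

As an example take $a=1$, $b=0$, $q_0\ne0$, no idler, and the signal spectrum
\begin{equation}\label{semi}
n_0(x)=\frac{2\epsilon}{\pi D^2}\sqrt{D^2-x^2},\qquad
C(\lambda):=\int_{-D}^{D}\frac{n_0\,dx}{x-\lambda}=\frac{2\epsilon}{D^2}\left(\sqrt{\lambda^2-D^2}-\lambda\right)
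\end{equation}
on $I=[-D,D]$. Then $R=(2\lambda+C)^2-4|q_0|^2$. The function $2\lambda+C$ is odd, and for $\lambda>D$ it increases from $2D-2\epsilon/D$ to infinity. The pump is therefore converted completely and permanently if and only if
\begin{equation}\label{thresh}
D^2\ge D|q_0|+\epsilon.
\end{equation}
For a narrower band there are two gaps of equal width, and $|q|$ ultimately oscillates between zero and that width. Now let $\epsilon\to0$ after $z\to\infty$. If $D<|q_0|$ the height of the pump revivals tends to $|q_0|-D$. If $D>|q_0|$ the output spectrum tends to the semicircle $(2/\pi)\sqrt{|q_0|^2-x^2}$ on $|x|\le|q_0|$, whatever the value of $D$. The shape of the band edges matters. For a flat topped signal $C$ diverges at both edges, so there are always two gaps and the pump never dies out.

\section{Cubic Case}\label{cube}

Setting $a=0$ and $b\neq0$ in \eqref{model} removes the pump as an independent mode. The pairs then exchange power directly:
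\begin{equation}\label{cmodel}
s'=i\delta s+\frac ib\,\tilde r\int sr\,d\nu,\qquad r'=i\delta r+\frac ib\,\tilde s\int sr\,d\nu,
\end{equation}
with the corresponding equations for $\tilde s,\tilde r$. The quantity $q=b^{-1}\int sr\,d\nu$ now measures the coherence between pairs. The Hermitian reduction $s_j=r_j=E_je^{-i\gamma_1Pz}$, with $b=1/\gamma_2$ and $P=\sum|E_k|^2$, gives:
\begin{equation}\label{kerr}
E_j'=i\delta_jE_j+i\gamma_1\Big(\sum_k|E_k|^2\Big)E_j+i\gamma_2\Big(\sum_kE_k^2\Big)E_j^*.
\end{equation}
For two modes with $\delta_j=\pm1$, $\gamma_1=2/3$ and $\gamma_2=1/3$, these are the polarization equations solved in \cite{H15}. The four mode system of that paper, and with it the parity-time coupler, is also a case of \eqref{cmodel} (see appendix \ref{AppT}).

The vector field is again polynomial, and \eqref{bil}--\eqref{R} hold with $a=0$. Section \ref{quad} used $a>0$ at only two further points. The first was the behaviour at large $\lambda$. Now $A\to b$, while $B$ and $\tilde B$ have leading terms $-bq/\lambda$ and $-b\tilde q/\lambda$. So $f$ and $g$ are again analytic at infinity with leading terms $-q/2\lambda$ and $-\tilde q/2\lambda$. The second was the boundedness of $q$ and $q'$ in the Hermitian case. Now $|q|\le P/|b|$ because $|m|\le n$, and \eqref{bil} then bounds $q'$.

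\emph{All three main results therefore hold for the cubic system \eqref{cmodel}, with $a=0$ in \eqref{AB}.} In particular \eqref{main1} solves \eqref{kerr} for any number of modes, and the explosive solutions of the parity-time coupler blow up exactly at the first positive zero of $\tau$.

The bound on the number of gaps improves by one. If $b>0$ then $A-|B|\ge b$ to the left of $I$, and if $b<0$ then $A+|B|\le b$ to the right of $I$. Hence $N\le J$. For every broadband launch state on a single band, $|q(z)|$ thus converges. The persistent oscillation of $|q|$ found with two discrete modes requires at least two separate bands.

For example, let $b>0$ and $r_0=\kappa s_0^*$ with $0<\kappa<1$, so that $m_0=\varrho n_0$ with $\varrho=2\kappa/(1+\kappa^2)$. Take $n_0$ from \eqref{semi} with $\epsilon=P$. Then $R=[b+(1+\varrho)C][b+(1-\varrho)C]$. For $\ell\ge D/2$ the equation $C=-P/\ell$ has the root $\lambda=\ell+D^2/(4\ell)$. This locates the ends of the gap and gives:
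\begin{equation}
\lim_{z\to\infty}|q(z)|=\frac{\ell_+-\ell_-}{2}\left(1-\frac{D^2}{4\ell_+\ell_-}\right),\qquad
\ell_\pm=\max\left\{\frac D2,\frac{(1\pm\varrho)P}{b}\right\}.
\end{equation}
The pairs dephase completely if and only if $bD\ge2(1+\varrho)P$.

\section{Wider Applications}\label{wide}

The first main result extends to many pumps. Let $q$ be a $k\times l$ matrix and $\tilde q$ an $l\times k$ matrix. Let $s,\tilde r$ be columns and $\tilde s,r$ rows, of lengths $k,l$ respectively. For constant square matrices $b_1,b_2$ consider:
\begin{equation}\label{mat}
\begin{aligned}
s'&=i\delta s+iq\tilde r,& r'&=i\delta r+i\tilde sq,& -iq'+b_1q+qb_2&=\int sr\,d\nu,\\
\tilde s'&=-i\delta\tilde s-ir\tilde q,& \tilde r'&=-i\delta\tilde r-i\tilde qs,& i\tilde q'+b_2\tilde q+\tilde qb_1&=\int\tilde r\tilde s\,d\nu.
\end{aligned}
\end{equation}
Neither $\delta$ nor $b_1,b_2$ need be real. When $X$ is finite this is the multiwave system of \cite{H26d} (see appendix \ref{AppT}). Read $U$ in \eqref{LU} as a block matrix and put:
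\begin{equation}
\Theta=\begin{pmatrix}s\tilde s&-sr\\ \tilde r\tilde s&-\tilde rr\end{pmatrix},\qquad
L=-2iU+2\begin{pmatrix}b_1&0\\0&-b_2\end{pmatrix}+\int\frac{\Theta\,d\nu}{\delta-\lambda}.
\end{equation}
The pair equations give $\Theta'=[U(\delta),\Theta]$. The diagonal blocks of $L'-[U,L]$ then vanish identically, and the other two vanish by the pump equations.

The matrix $L/2\lambda$ is analytic at $\lambda=\infty$, where it equals $\mathrm{diag}(1_k,-1_l)$. Its spectral projections $\Pi^\pm$ for the groups of eigenvalues near $\pm1$ are therefore analytic there as well, whatever degeneracies occur within a group. They satisfy $\Pi^\pm=T\Pi_0^\pm T^{-1}$. Replace \eqref{fg} by:
\begin{equation}
f=\Pi^-_{12}(\Pi^-_{22})^{-1},\qquad g=\Pi^+_{21}(\Pi^+_{11})^{-1}.
\end{equation}
These vanish at infinity, and $T$ transports their graphs, so \eqref{ric} and \eqref{evec} hold. The steps from \eqref{FGK} to \eqref{main1} then apply as written. Each integration variable in \eqref{tau} carries an index that is summed from $1$ to $l$, and $q\tilde q$ in \eqref{logtau} becomes $\mathrm{tr}(q\tilde q)$. This gives every component of $q$ and $s$. The other fields follow from \eqref{sym} and from transposition, both of which preserve \eqref{ric} and \eqref{logtau}. Thus \eqref{mat} is solved by ratios of entire determinants for all launch states, including the nongeneric ones and those with infinitely many pairs.

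Outside optics, equations of the form \eqref{bil} arise in the pairing mean field theory of a molecular condensate that dissociates into bosonic atoms \cite{Davis}. There $q$ is the molecular amplitude and the atomic vacuum has $n_0=1/2$ and $m_0=0$. With a momentum cutoff, this is a signal launched without an idler.

\section{Conclusions}

The sigma function ratio of the two and three mode systems is a special case of a ratio of Fredholm determinants, valid for any number of equally coupled pairs and every launch state. For a broadband launch state, the intervals on which one explicit conserved function is negative determine whether the pump dies out, settles to a constant amplitude or keeps oscillating. In the first case, under the mild conditions of the third result, the complex output is known in closed form.

We have assumed a common coupling coefficient and a bounded mismatch, so the general self- and cross-phase modulation terms of \cite{H26a,H26b,H26c} are not included. The long distance results concern a scalar pump under condition \eqref{bb}. They give no rate of convergence, and for $N\ge1$ they identify the limiting family of solutions but not the phase or position within it.

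\appendix
\section{Rescaling Transformations}\label{AppT}

In photon flux units, pairs $v_s(x),v_i(x)$ with mismatch $\Delta k(x)$ that share one pump mode $v_p$ and one coupling coefficient $\gamma$ obey:
\begin{equation}
\frac{dv_s}{dZ}=i\gamma v_pv_i^*e^{-i\Delta kZ},\qquad
\frac{dv_i}{dZ}=i\gamma v_pv_s^*e^{-i\Delta kZ},\qquad
\frac{dv_p}{dZ}=i\gamma\int v_sv_ie^{i\Delta kZ}d\nu.
\end{equation}
Sum frequency mixing between members of different pairs is not part of this model. Setting $z=\gamma Z$, $\delta=\Delta k/2\gamma$, $s=v_se^{i\delta z}$, $r=v_ie^{i\delta z}$ and $q=v_p$ gives \eqref{model} with $a=1$, $b=0$. If the pairs are labelled by a frequency offset $\Omega$ of which $\delta$ is a smooth strictly monotonic function, multiplying $s$ and $r$ by $|d\Omega/d\delta|^{1/2}$ makes $\delta$ the label.

In the cubic four mode system of \cite{H15}, the last term of the fourth equation must be read as $+iA_1A_3A_4$, as conservation of $Q=A_1A_3+A_2A_4$ requires. That system is then \eqref{cmodel} with $b=2$, $\delta_{1,2}=\pm1$, $r_j=s_j$, $\tilde r_j=\tilde s_j$ and
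\begin{equation}
(s_1,s_2)=(A_1,iA_2)\,e^{iQz},\qquad(\tilde s_1,\tilde s_2)=(A_3,-iA_4)\,e^{-iQz}.
\end{equation}

In the notation of \cite{H26d}, equations (2.5) of that paper become \eqref{mat} with $z=t$, $b_1=2\mathsf B_L$, $b_2=2\mathsf B_M$, $\delta_n=b_n^N$ and
\begin{equation}
\begin{aligned}
q&=\sqrt2\,e^{-i\mathsf B_Lt}u\,e^{-i\mathsf B_Mt},& s&=e^{-i\mathsf B_Lt}\bar w^{\mathsf T},& r&=-2\bar v^{\mathsf T}e^{-i\mathsf B_Mt},\\
\tilde q&=\sqrt2\,e^{i\mathsf B_Mt}\bar u^{\mathsf T}e^{i\mathsf B_Lt},& \tilde r&=e^{i\mathsf B_Mt}v,& \tilde s&=-2w\,e^{i\mathsf B_Lt},
\end{aligned}
\end{equation}
where $n$ labels the columns of $s,\tilde r$ and the rows of $r,\tilde s$.

\section{Fredholm Determinant Identities}\label{AppF}

\emph{Proof of \eqref{PW}.} Expand $e^{-i\lambda z}T$ in powers of $q$ and $\tilde q$. Each term is an integral over paths on $[0,z]$ that switch between the two components. A switch contributes $iq$ or $-i\tilde q$, and the path carries the factor $e^{-2i\lambda t}$, where $t$ is the length spent in the second component. In the $(1,2)$ entry one switch contributes $q(t)$ to $\eta(t)$. The paths with $2k+1$ switches and given $t$ fill a product of two simplices of volume $t^k(z-t)^k/k!^2$, which vanishes at $t=z$ when $k\ge1$. In the $(1,1)$ entry the volume for $2k$ switches is $t^{k-1}(z-t)^k/[(k-1)!\,k!]$. Both series converge uniformly, which proves \eqref{PW}.

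\emph{Convergence of \eqref{tau}.} For $u,t\in[0,1]$,
\begin{equation}
K(zu,zt)=z\int_0^{\min(u,t)}G(zu-zv)F(zt-zv)\,dv
\end{equation}
is entire in $z$. If $M$ bounds $|F|$ and $|G|$ on the disc of radius $|z|$, Hadamard's inequality bounds the $k$th term of $\tau$ by $k^{k/2}(M|z|)^{2k}/k!$. The bordered determinants in \eqref{main1} have one more row and column of entire functions and are estimated in the same way. All these series are thus entire.

\emph{Proof of \eqref{logtau}.} Work first on an interval starting at $0$ on which the solution exists and $\tau\ne0$. Termwise differentiation of \eqref{tau} and Fredholm's formula give:
\begin{equation}\label{Gam}
\tau'=-\tau\,\Gamma,\qquad\Gamma=K(z,z)+K(z,\cdot)(1-K)^{-1}K(\cdot,z),
\end{equation}
where $K$ acts on $L^2(0,z)$. To differentiate again, use the reflected kernel $K^z(u,t)=K(z-u,z-t)$, extended by zero to a fixed larger interval. By \eqref{FGK},
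\begin{equation}
K^z(u,t)=\int_0^zG^v(u)F^v(t)\,dv,
\end{equation}
where $F^v(t)=F(v-t)$ for $t\le v$ and is zero otherwise, and similarly for $G^v$. Hence $\partial_zK^z=G^z(u)F^z(t)$ in the $L^2$ sense, both for the kernel and for its row and column at $0$. The product rule applied to \eqref{Gam} gives four terms, which factorize:
\begin{equation}
\Gamma'=\big[G(z)+K(z,\cdot)(1-K)^{-1}G\big]\big[F(z)+F(1-K)^{-1}K(\cdot,z)\big].
\end{equation}
The second factor is $q(z)$, by \eqref{PW} and \eqref{fred}. The first is $\tilde q(z)$, by the same equations after the substitution \eqref{sym}. For matrices one also transposes in this last step, and takes the trace of $\Gamma$ in \eqref{Gam}. Since $\tau(0)=1$ and $\tau'(0)=0$, we obtain \eqref{logtau}. Its right hand side cannot reach zero while the solution exists, so \eqref{logtau} holds on the whole interval of existence.

\emph{Continuation.} If $\tau\ne0$ on $[0,Z]$, the two factors just found keep $q$ and $\tilde q$ bounded there. The linear equations in \eqref{model} then keep the other fields bounded in $L^2(\nu)$, and the solution extends past $Z$.

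\section{Continuation to the Upper Half Plane}\label{AppS}

Let the solution be Hermitian and put $q_{\max}=\sup|q|$. Choose $\Lambda>q_{\max}$ so large that \eqref{fg} applies, with $|f|,|g|\le1/2$, for all real $z$ and all $|\lambda|\ge\Lambda$.

\emph{Analytic continuation.} A solution of $\psi'=U\psi$ satisfies:
\begin{equation}\label{flux}
(|\psi_2|^2-|\psi_1|^2)'=2\im\lambda\,(|\psi_1|^2+|\psi_2|^2).
\end{equation}
The ratio $h=\psi_1/\psi_2$ solves the first equation of \eqref{ric}. By \eqref{flux}, for $\im\lambda\ge0$ it stays in the closed unit disc as $z$ increases, and for real $\lambda$ it moves by automorphisms of the disc. Two solutions that start in the disc at $z_1$ obey $(h_1-h_2)'=[2i\lambda+iq^*(h_1+h_2)](h_1-h_2)$, and so:
\begin{equation}\label{contr}
|h_1-h_2|\le2e^{-2(\im\lambda-q_{\max})(z-z_1)},\qquad z\ge z_1.
\end{equation}
The solution with $h(z_1)=0$ is analytic and bounded by $1$ in the upper half plane. By \eqref{contr} it tends to $f$ for $\im\lambda>\Lambda$ as $z_1\to-\infty$. Vitali's theorem gives convergence in the whole half plane. This continues $f$, and $|f|<1$ by the maximum principle. In the same way $g$ is the limit as $Z\to+\infty$ of the solution $g^Z$ of the second equation of \eqref{ric} with $g^Z(Z)=0$. The eigenvalue relation $Y=A-Bg$ continues $Y$, and all the algebraic identities between these functions persist.

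We shall use the following fact. If uniformly bounded analytic functions converge in the half plane, then their boundary values converge weak-$*$ in $L^\infty(\mathbb R)$. This holds because the Poisson kernels span a dense subspace of $L^1(\mathbb R)$.

\emph{Boundary values at launch.} Let the launch state be broadband, and evaluate everything in this paragraph at $z=0$. Almost everywhere on $I$, the Plemelj formulas give $\im A=\pi n$ and $B-\tilde B^*=2\pi im$. The eigenvector equation is $Bg^2-2Ag+\tilde B=0$. Multiplying it by $g^*$ and taking imaginary parts gives:
\begin{equation}
(1-|g|^2)\im(\tilde Bg^*)=2\pi|g|^2\big[n-\re(mg)\big].
\end{equation}
Since $n-\re(mg)\ge n-|m|$, it follows that:
\begin{equation}\label{ineq}
\pi|g_0|\,(|s_0|-|r_0|)^2\le(1-|g_0|^2)\,|\tilde B_0|.
\end{equation}
With \eqref{bb}, this shows that $|g_0|<1$ almost everywhere on $I$.

\emph{Proof of \eqref{refl}.} Fix $\varepsilon>0$. Up to a null set, $I$ is a countable union of measurable sets $E$, on each of which $|g_0-\zeta|<\varepsilon|1-\zeta^*g_0|$ for some constant $\zeta$ with $|\zeta|<1$. Let $h(z,\lambda)$ solve the first equation of \eqref{ric} with $h(0,\lambda)=\zeta^*$. For real $\lambda$ the function $g^*$ solves the same equation. Automorphisms of the disc preserve $|h_1-h_2|/|1-h_1^*h_2|$, so $|g^*-h|\le2\varepsilon$ on $E$ for all $z$.

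On the other hand, \eqref{contr} and Vitali's theorem give $h-f\to0$ in the half plane as $z\to\infty$, and hence weak-$*$ on $\mathbb R$. Along the subsequence chosen in section \ref{quad}, $f$ and $g$ converge for large $\lambda$. They therefore converge throughout the half plane, to functions of modulus less than $1$, and weak-$*$ on $\mathbb R$. Weak-$*$ limits preserve the bound on $E$, so the limits satisfy $|g^*-f|\le2\varepsilon$ almost everywhere on every $E$. As $\varepsilon$ is arbitrary, \eqref{refl} follows.

\section{The Sum Rule and the Output Fields}\label{AppR}

Assume the hypotheses of the third main result, and for $|g|\le1$ define:
\begin{equation}
S[g]=-\frac1\pi\int_{\mathbb R}\log(1-|g|^2)\,d\lambda=\frac1\pi\sum_{k=1}^\infty\frac1k\int_{\mathbb R}|g|^{2k}d\lambda.
\end{equation}

\emph{$S[g_0]$ is finite.} On $I$, \eqref{ineq} gives $(1-|g_0|^2)^{-1}\le1+|\tilde B_0|/[\pi(|s_0|-|r_0|)^2]$. The logarithm of this is integrable, by hypothesis and because $\tilde B_0\in L^2(I)$. Off $I$ the function $Y$ is real, as there are no gaps, so \eqref{fg} gives $f_0=g_0^*$. There $1-|g_0|^2$ equals the boundary value of the nonzero bounded analytic function $1-f_0g_0$, whose logarithm is locally integrable. Finally $|g_0|^2=O(\lambda^{-2})$ at infinity.

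\emph{Proof of \eqref{sumrule}.} The function $\log\chi=i\int_0^zqg\,dt$ is bounded and analytic in the upper half plane. At infinity it equals $(2i\lambda)^{-1}\int_0^z|q|^2dt+O(\lambda^{-2})$. On the real axis \eqref{evec} and \eqref{flux} give $|\chi|^2(1-|g|^2)=1-|g_0|^2$. The Schwarz formula therefore reads:
\begin{equation}\label{schwarz}
\log\chi(z,\lambda)=\frac1{2\pi i}\int_{\mathbb R}\log\frac{1-|g_0(x)|^2}{1-|g(z,x)|^2}\,\frac{dx}{x-\lambda}.
\end{equation}
Comparing the terms in $1/\lambda$ as $\lambda\to i\infty$ gives:
\begin{equation}\label{step}
S[g_0]=\int_0^z|q|^2dt+S[g(z,\cdot)].
\end{equation}
Thus $\int_0^\infty|q|^2dt\le S[g_0]$.

For the reverse inequality take $g^Z$ from appendix \ref{AppS} and put $\chi^Z=\exp(i\int_0^Zqg^Zdt)$. On the real axis $|\chi^Z|^2=1-|g_0^Z|^2$. The integrated form of \eqref{ric},
\begin{equation}
g^Z(z,\lambda)=i\int_z^Ze^{2i\lambda(t-z)}\left[q^*+q\,(g^Z)^2\right]dt,
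\end{equation}
shows that $2v\,g^Z(z,iv)\to iq^*(z)$ boundedly as $v\to\infty$, for $z<Z$. Hence $-2v\log|\chi^Z(iv)|$ tends to $\int_0^Z|q|^2dt$. By the Poisson formula and monotone convergence it also tends to $S[g_0^Z]$. Now $g_0^Z\to g_0$ weak-$*$ as $Z\to\infty$, and each term in the series for $S$ is lower semicontinuous under this convergence. So $S[g_0]\le\liminf S[g_0^Z]=\int_0^\infty|q|^2dt$, which proves \eqref{sumrule}.

\emph{Proof of \eqref{main3}.} By \eqref{sumrule} and \eqref{step}, $S[g(z,\cdot)]\to0$. Thus $g\to0$ in $L^2(\mathbb R)$ and $\log(1-|g|^2)\to0$ in $L^1(\mathbb R)$. Kolmogorov's weak type inequality for the Hilbert transform, applied to \eqref{schwarz}, gives $\chi\to\sqrt{1-|g_0|^2}\,e^{i\Phi}$ in measure. Then \eqref{exact} gives \eqref{main3} in measure on $I$. Likewise $\pi n=\im[Y(1+fg)/(1-fg)]\to\im Y$ in measure.

It remains to compare norms. Since $n_0,m_0$ are bounded and $g_0$ is bounded and $O(1/\lambda)$, the relation $Y=A-Bg$ at $z=0$ shows that $Y-2a\lambda-b$ lies in the Hardy space $H^2$. It also shows that this function equals $-P/\lambda+O(\lambda^{-2})$ at infinity. Its imaginary part vanishes on $\mathbb R\setminus I$, so $\int_I\im Y\,dx=\pi P$. On the other hand $\int_In\,dx=P-a|q|^2\to P$. The $L^2$ norm of $(s,r)$ therefore converges to the norm of its limit in measure. This implies convergence in $L^2(I)$, and hence convergence of $n$ in $L^1(I)$.

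\end{document}
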